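\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf An anomaly sum rule for the ditop signal of a pseudoscalar,\\[.25em]
from the 400-GeV excesses to toponium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A pseudoscalar coupled to top quarks was proposed as the common origin of the LHC ditop and ditau excesses at 400 GeV, and it is now discussed in connection with the enhancement observed at the $t\bar t$ threshold. Its signal interferes with the QCD continuum and with toponium, and the net rate has so far been obtained from narrow-resonance approximations or by numerical integration. We show that for $s$-channel exchange the sum of signal and interference is the second derivative of a probability density in the variable $1/m_{t\bar t}^2$, with a normalization fixed by the axial anomaly and by the propagator at zero momentum. This holds for any number of pseudoscalars, any widths and any $t\bar t$ potential, and it gives two-sided bounds on the net rate. Near threshold the rate is about one fifth of the resonant cross section, and the toponium poles change it at the percent level. In particular, a 350-GeV state that decays only into top quarks cannot be hidden by its interference with toponium, in contrast with a recent calculation. At the benchmark points proposed for the 400-GeV excesses, the net gluon-fusion ditop rate is an order of magnitude below the narrow-width value. For any non-negative contact coupling to gluons and any Yukawa couplings, a net gluon-fusion ditop excess requires the ratio of bottom-fusion to gluon-fusion ditau rates to be below 0.73, whereas the ATLAS best fit was 1.9. We apply these results to two Higgs doublet and composite models.
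\end{abstract}

\section{Introduction}
\label{intro}

Top-quark pairs are a natural final state in which to look for a heavy pseudoscalar at the Large Hadron Collider (LHC), and they have repeatedly shown deviations with the appropriate quantum numbers. An excess near 400 GeV in the CMS ditop search~\cite{CMS19}, together with another in the ATLAS ditau search~\cite{ATLAStau}, led Arganda, Da Rold, D\'{\i}az and Medina~\cite{Arganda} to determine the couplings of a state that could produce both, and to embed it in composite Higgs models. Their ditop rate is a production cross section times a branching ratio. Extended Higgs sectors were studied in Refs.~\cite{Biekotter,Connell}. With more data the interest has moved to the $t\bar t$ threshold, where an elementary pseudoscalar~\cite{Lu,DEQ} would overlap with toponium. The signal interferes strongly with the QCD amplitude~\cite{GH,DSW}, and the most complete treatments of this problem are those of Flacke et al.~\cite{Flacke} and of Djouadi and Ellis~\cite{DE}, who include the Coulomb Green function and integrate the line shape numerically for a single resonance. Ref.~\cite{DE} concludes that the two contributions are far from additive, that a 350-GeV pseudoscalar can be almost invisible, and that the rate in a wide mass window is sensitive to the treatment of the off-shell tail.

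In this work we show that the integrated rate is fixed by analyticity, and can be obtained without computing the line shape. Our main result, Eq.~(\ref{master}), expresses the effect of an arbitrary set of pseudoscalars on any smooth observable of the $t\bar t$ mass as an average of the second derivative of its weight. For the total rate at the LHC, it amounts to replacing the squared top-loop form factor of the narrow width approximation (NWA), which lies between 4 and 6 in the region of interest, by a number close to 1.2. We use it to correct the ditop rate behind the coupling ranges of Ref.~\cite{Arganda}, to derive a condition relating the ditop and ditau channels that is independent of the Yukawa couplings, and to bound the effect of toponium. Several ingredients are known. The mixing of a Higgs boson with quarkonium and the threshold behavior of its loop couplings were studied in Refs.~\cite{DH,MSY}. Sum rules for light-by-light scattering, including cancellations between poles and continuum, were derived in Refs.~\cite{PV,PPV}. The insensitivity of smeared rates to bound states goes back to Ref.~\cite{PQW}, and was applied to toponium in Ref.~\cite{NRR}. To our knowledge, the representation of the ditop line shape given here and the bounds that follow from it are new.

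The paper is organized as follows. Section~\ref{exp} collects the experimental information that we need. In Section~\ref{pheno} we derive the sum rule and the bounds, and in Section~\ref{num} we evaluate them at 400 GeV and near threshold. Section~\ref{UV} deals with UV completions, and we conclude in Section~\ref{conclu}.

\section{Experimental hints and constraints}
\label{exp}

\subsection{Final state $t\bar t$}

The 400-GeV excess, with a local significance of $3.5\sigma$, appeared in 35.9 fb$^{-1}$ of CMS data~\cite{CMS19}. With the full Run 2 sample, the ATLAS resonance search found no significant deviation~\cite{ATLAStt}, while the CMS search found an excess near threshold that is well described by toponium~\cite{CMS25}. In the dilepton channel the fitted cross section of this enhancement is $8.8^{+1.2}_{-1.4}$ pb in CMS~\cite{CMSeta} and $9.3^{+1.4}_{-1.3}$ pb in ATLAS~\cite{ATLASeta}. In the single-lepton channel CMS obtains $5.1\pm0.9$ pb~\cite{CMSlj}. The mass resolution is about 20\%, so that a pseudoscalar close to threshold is not resolved from toponium. The collaborations include the interference in their resonance templates, and we do not reassess their fits.

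\subsection{Final state $\tau\tau$}

The best fit to the ATLAS excess at 400 GeV~\cite{ATLAStau} has $\sigma\times{\rm BR}=20.19$ fb in gluon fusion and $38.37$ fb in bottom fusion, as quoted in Ref.~\cite{Biekotter}. We only need their ratio,
\begin{equation}
\rho\equiv\frac{\sigma(b\bar b\to a\to\tau\tau)}{\sigma(gg\to a\to\tau\tau)}\ ,\qquad \rho_{\rm best\ fit}=1.9\ ,
\end{equation}
whose experimental uncertainty is large. The excess was not confirmed by CMS with the full Run 2 sample~\cite{CMStau}.

\section{Phenomenology}
\label{pheno}

We consider any number of real pseudoscalars $a_i$, with interactions
\begin{equation}
\label{Lint}
{\cal L}_{\rm int}=\sum_i a_i\left(i g_i\,\bar t\gamma^5t+\xi\,\frac{\alpha_s g_i}{8\pi m_t}\,G_{\mu\nu}\tilde G^{\mu\nu}\right)+{\cal L}_X\ ,
\end{equation}
where ${\cal L}_X$ contains their couplings to all other final states $X$. The parameter $\xi$ describes heavy colored states, with the convention that $\xi>0$ adds to the top loop. For a single state we write $g_1=g_t$, and ${\cal L}_X$ includes $ia(g_b\bar b\gamma^5b+g_\tau\bar\tau\gamma^5\tau)$. This is the setting of Ref.~\cite{Arganda}, whose parameter $x$ is given by $\xi=2.1\,x/g_t$. Unless otherwise stated we take $\xi\geq0$, as is done there.

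We keep the diagrams in which the pseudoscalars are exchanged in the $s$ channel, which are those used in the experimental templates and in Refs.~\cite{Flacke,DE}. The propagators are fully dressed, and the color-singlet top pair may interact through any potential. Gluon radiation is described by a common $K$-factor, and the bottom loop in the gluon coupling is neglected, as in Ref.~\cite{Arganda}. The non-resonant corrections in which a pseudoscalar is emitted and reabsorbed by the top lines~\cite{MPT} are not included. They are also of order $g_t^2$, and have to be added in a comparison with the total $t\bar t$ cross section.

\subsection{Signal and interference}

Let $s=m_{t\bar t}^2$, and let $A(s)$ be the top-loop form factor, so that the gluon vertex of $a_i$ is proportional to $g_i[A(s)+\xi]$. At lowest order and above threshold,
\begin{equation}
\label{ALO}
A(s)=-\frac{m_t^2}{s}(L-i\pi)^2\ ,\qquad L=\ln\frac{1+\beta}{1-\beta}\ ,\qquad\beta=\sqrt{1-4m_t^2/s}\ .
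\end{equation}
The propagator matrix is ${\cal D}=(M^2-s-gg^T\Pi_t-\Pi_X)^{-1}$. Here $\Pi_t$ is the top self-energy for unit coupling, with $\im\Pi_t=3s\beta/(8\pi)$ at lowest order, and $\im\Pi_X$ is a positive semidefinite matrix. The amplitude $gg\to t\bar t$ involves only the combination $D=g^T{\cal D}g$.

By unitarity, the squared decay vertex summed over $t\bar t$ states gives $\im\Pi_t$, and the product of this vertex with the conjugate QCD amplitude, summed over the same states, gives $\im A$. The change in the partonic cross section is therefore
\begin{equation}
\label{SI}
\Delta\hat\sigma_{t\bar t}=\frac{\kappa s}{\pi}\Big\{|A+\xi|^2|D|^2\im\Pi_t+2\im A\,\re\big[(A+\xi)D\big]\Big\}\ ,\qquad
\kappa=\frac{\alpha_s^2}{256\pi m_t^2}\ .
\end{equation}
It is measured relative to the QCD cross section, toponium included. With Eq.~(\ref{ALO}) and $\xi=0$ the second term is $\alpha_s^2L\re(AD)/(64\pi)$, and Eq.~(\ref{SI}) reproduces the standard lowest-order result~\cite{DSW}.

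From ${\cal D}-{\cal D}^\dagger=2i\,{\cal D}^\dagger(gg^T\im\Pi_t+\im\Pi_X){\cal D}$ we find that the resonant cross section into the other channels is
\begin{equation}
\label{sigX}
\hat\sigma_X=\frac{\kappa s}{\pi}|A+\xi|^2({\cal D}g)^\dagger\im\Pi_X({\cal D}g)
=\frac{\kappa s}{\pi}|A+\xi|^2\big(\im D-|D|^2\im\Pi_t\big)\geq0\ .
\end{equation}
Any two complex numbers satisfy $\im(V^2D)=|V|^2\im D+2\im V\re(VD)$. Taking $V=A+\xi$ and adding Eqs.~(\ref{SI}) and (\ref{sigX}), we obtain the optical theorem for this class of diagrams,
\begin{equation}
\label{optical}
\Delta\hat\sigma_{t\bar t}+\hat\sigma_X=\frac{\kappa s}{\pi}\im F(s+i0)\ ,\qquad F=(A+\xi)^2D\ .
\end{equation}
Notice that $F$ contains the square of the form factor and not its modulus squared, so that it is analytic in the cut plane.

\subsection{The sum rule}

Our dynamical input consists of two dispersion relations, which we write in the variable $u=1/s'$:
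\begin{equation}
\label{disp}
A(s)=\int\frac{d\mu(u)}{1-su}\ ,\qquad D(s)=C\int\frac{d\nu(u)}{1-su}\ ,\qquad C\equiv D(0)\ ,
\end{equation}
with $\mu$ and $\nu$ probability measures on a bounded interval of $u>0$.

The second relation is the K\"all\'en-Lehmann representation for the field $\sum_ig_ia_i$. It holds whenever the theory has no tachyons or ghosts, and at tree level it gives $C=\sum_ig_i^2/m_i^2$. The first one holds at lowest order, with
\begin{equation}
\label{muLO}
d\mu={\rm artanh}\sqrt{1-z}\;dz\ ,\quad z=4m_t^2u\in(0,1)\ ,\qquad b\equiv\av z=\frac13\ ,\quad c\equiv\av{z^2}=\frac8{45}\ .
\end{equation}
Near threshold, rescattering and the top width replace $\im A=\pi\beta$ by $(4\pi^2/m_t^2)\im G$, where $G$ is the Green function at the origin~\cite{MSY}. This is non-negative for any potential. The normalization $A(0)=1$ is fixed by the axial anomaly and is not renormalized~\cite{AB,SDGZ}. In what follows $\mu$ is arbitrary, except where Eq.~(\ref{muLO}) is explicitly used.

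The function $(A+\xi)/(1+\xi)$ has the same representation as $A$, with the probability measure $\mu_\xi=(\mu+\xi\delta_0)/(1+\xi)$, where $\delta_0$ is a unit weight at $u=0$. We draw $u_1$ and $u_2$ from $\mu_\xi$, $u_3$ from $\nu$, and $(t_1,t_2,t_3)$ uniformly from the triangle $t_i\geq0$, $\sum_it_i=1$, all independently, and we denote the average by $\av{\cdots}$. Combining the three denominators with Feynman parameters gives
\begin{equation}
\label{Feyn}
F(s)=(1+\xi)^2C\left\langle\frac1{(1-sU)^3}\right\rangle\ ,\qquad U=t_1u_1+t_2u_2+t_3u_3\ .
\end{equation}
This is the usual rule for multiplying Stieltjes transforms~\cite{HW}. Since $u_3>0$, we have $U>0$ with probability one.

An observable of the invariant mass is specified by a weight $w(s)$, the product of the gluon luminosity, the $K$-factor and the probability that an event of true mass $\sqrt s$ is counted. We define
\begin{equation}
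\Delta\sigma_{t\bar t}=\int ds\,w\,\Delta\hat\sigma_{t\bar t}\ ,\qquad\sigma_X=\int ds\,w\,\hat\sigma_X\ ,\qquad
\omega(u)=w(1/u)\ ,\qquad h(u)=\tfrac12\,\omega''(u)\ .
\end{equation}
Our main result is
\begin{equation}
\label{master}
\boxed{\ \Sigma\equiv\Delta\sigma_{t\bar t}+\sigma_X=\kappa\,(1+\xi)^2\,C\;\av{h(U)}\ }
\end{equation}

To derive it, take first $w$ twice continuously differentiable, with compact support in $0<s<s_{\rm max}$. For fixed $U=1/s_0$ we have $(1-sU)^{-3}=\frac12s_0^3\,\partial_s^2(s_0-s)^{-1}$, and two integrations by parts give
\begin{equation}
\label{parts}
\frac1\pi\int ds\,s\,w\,\im\frac1{[1-(s+i\epsilon)U]^3}=\frac{s_0^3}2\int\frac{ds}\pi\,\frac{\epsilon\,(sw)''}{(s-s_0)^2+\epsilon^2}
\ \xrightarrow{\ \epsilon\to0\ }\ \frac{s_0^3}2\,(sw)''(s_0)\ .
\end{equation}
Because $\frac{d^2}{ds^2}[s\,\omega(1/s)]=\omega''(1/s)/s^3$, the limit equals $h(U)$. The expression is bounded uniformly in $\epsilon$ and $U$. For $s_0\leq2s_{\rm max}$ this follows from its second form, and for $s_0>2s_{\rm max}$ from its first form, in which $|1-(s+i\epsilon)U|\geq1/2$. The limit therefore commutes with the average, and Eqs.~(\ref{optical}) and (\ref{Feyn}) give Eq.~(\ref{master}).

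The restriction on the support is easily removed. At small $s$ there is no condition, since $\im F$ vanishes below the lowest threshold. For a power law $\omega\propto u^p$ we multiply by a smooth function of $Ru$ that rises from 0 to 1 between $Ru=1$ and $Ru=2$. The resulting $h$ is bounded by a constant times $u^{p-2}$, uniformly in $R$. Letting $R\to\infty$, Eq.~(\ref{master}) then holds whenever $\av{U^{p-2}}$ is finite, in particular for $p\geq2$. The same argument applies to a power law multiplied by the smooth cut used below.

Equation~(\ref{master}) states that the line shape, as a distribution in $u$, is the second derivative of the probability density of $U$. It has three immediate consequences. First, for $w=1/s^2$ we have $h=1$, and
\begin{equation}
\label{anomaly}
\int\frac{ds}{s^2}\,\big(\Delta\hat\sigma_{t\bar t}+\hat\sigma_X\big)=\frac{\alpha_s^2}{256\pi m_t^2}\,(1+\xi)^2\,C\ .
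\end{equation}
The right-hand side does not depend on the shape of either spectral function. Second, the weight $\omega=(u-1/s_c)^2\theta(u-1/s_c)$, approximated by smooth ones, gives a finite-energy version:
\begin{equation}
\label{FESR}
\int_0^{s_c}ds\left(\frac1s-\frac1{s_c}\right)^2\big(\Delta\hat\sigma_{t\bar t}+\hat\sigma_X\big)=\kappa\,(1+\xi)^2\,C\;{\rm Prob}(U>1/s_c)\ .
\end{equation}
The integral must thus be non-negative, grow with $s_c$ and saturate at the value~(\ref{anomaly}), however deep the interference dips are. Third, for every $w\geq0$,
\begin{equation}
\label{supinf}
\inf h\ \leq\ \frac{\Sigma}{\kappa(1+\xi)^2C}\ \leq\ \sup h\ ,\qquad\Delta\sigma_{t\bar t}\leq\Sigma\ ,
\end{equation}
with $\Delta\sigma_{t\bar t}=\Sigma$ if the only decay is into top quarks. Moreover, $\Sigma$ is linear in $\nu$. At fixed $C$, no choice of widths, mixings or number of states can therefore exceed the largest value obtainable with a single narrow state.

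\subsection{The hadronic rate}

The sum rule is useful at the LHC because the gluon luminosity falls almost as $1/s^2$, which makes $h$ nearly constant. Let us take $w\propto s^{-p}$ with $p=2+q$ and $0\leq q\leq1$. We define the mass of the pseudoscalar by $m_a^{-2}=\av{u_3}$, and its coupling by $C=g_t^2/m_a^2$. For a single state these agree with the usual parameters up to self-energy corrections of a few percent. With $Y=m_a^2U$, Eq.~(\ref{master}) becomes
\begin{equation}
\label{ndef}
\Sigma=n\,(1+\xi)^2\,\sigma_0\ ,\qquad n=\frac{p(p-1)}2\av{Y^q}\ ,\qquad\sigma_0=\kappa\,g_t^2\,m_a^2\,w(m_a^2)\ .
\end{equation}
This is to be compared with the production cross section in the NWA,
\begin{equation}
\sigma_a=|A(m_a^2)+\xi|^2\,\sigma_0\ .
\end{equation}

The moments of $Y$ follow from $\av{t_i}=1/3$, $\av{t_i^2}=1/6$ and $\av{t_it_j}=1/12$ for $i\neq j$:
\begin{equation}
\label{moments}
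\av Y=\frac{1+2b\tau}3\ ,\qquad\av{Y^2}=\frac{1+v+2b\tau+(b^2+2c)\tau^2}6\ ,\qquad\tau=\frac{m_a^2}{4m_t^2}\ ,
\end{equation}
where $v$ is the variance of $m_a^2u_3$. For $\xi\neq0$, both $b$ and $c$ are to be divided by $1+\xi$. Jensen's inequality gives $\av{Y^q}\leq\av Y^q$, and H\"older's inequality gives $\av Y^{2-q}\leq\av{Y^q}\av{Y^2}^{1-q}$. Hence
\begin{equation}
\label{bracket}
\frac{p(p-1)}2\,\frac{\av Y^{2-q}}{\av{Y^2}^{1-q}}\ \leq\ n\ \leq\ \frac{p(p-1)}2\,\av Y^q\ .
\end{equation}
Only the first two Taylor coefficients of $A$ and $D$ at $s=0$ enter these bounds.

There is also a lower bound that uses no information on $\mu$. Since $h$ is non-decreasing, setting $u_1=u_2=0$ can only lower the average. Taylor's formula gives $\int_0^1dt\,(1-t)\,\omega''(tu_3)=\omega(u_3)/u_3^2$, so that, using H\"older's inequality again,
\begin{equation}
\label{floor}
n\ \geq\ \av{(m_a^2u_3)^q}\ \geq\ (1+v)^{q-1}\ .
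\end{equation}
Interference can thus remove the enhancement due to the top threshold, but it cannot reduce $\Sigma$ below the rate computed with a point-like gluon coupling.

\subsection{Dependence on toponium}
\label{topo}

Toponium enters both measures in Eq.~(\ref{disp}). A Coulomb level with $|\psi_k(0)|^2=(m_tC_F\alpha_s)^3/(8\pi k^3)$ contributes to $d\mu=\im A\,ds/(\pi s)$ a weight $4\pi^2|\psi_k(0)|^2/m_t^3$. The whole tower then carries
\begin{equation}
\eta=\frac\pi2\,\zeta(3)\,(C_F\alpha_s)^3\simeq0.012\qquad(\alpha_s=0.14)\ .
\end{equation}
At the ground-state peak this changes $A$ by about $\eta\,m_t/\Gamma_t$, which is of order one, and the line shape is strongly affected. In Eq.~(\ref{master}), however, moving a weight $\eta$ within $\mu$ alters the pair $(u_1,u_2)$ with probability at most $2\eta$. At fixed $\nu$, it therefore changes $\av h$ by at most $2\eta$ times the range of variation of $h$, averaged over the $t_i$ and $u_3$.

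The mixing with toponium also redistributes $\nu$, but this affects Eqs.~(\ref{bracket}) and (\ref{floor}) only through $v$. For a single state coupled only to top quarks and gluons,
\begin{equation}
\frac1{D(s)}=\frac1C\left(1-\frac s{m_a^2}\right)-\pi_2s^2+{\cal O}(s^3)\ ,\qquad\pi_2=\int\frac{ds}{\pi s^3}\im\Pi_t\ .
\end{equation}
Inverting the series and comparing with Eq.~(\ref{disp}), we find
\begin{equation}
\label{var}
v=C\,m_a^4\,\pi_2\simeq\frac{g_t^2m_a^2}{16\pi^2m_t^2}\ ,
\end{equation}
where the last step uses the lowest-order self-energy. The variance is of order $10^{-2}$ and has no resonant denominator. The bounds therefore remain tight even if the pseudoscalar is degenerate with toponium.

\section{Numerical results}
\label{num}

All the numbers in this section are direct evaluations of the preceding formulas, with $m_t=172.5$ GeV and $\alpha_s(400\ {\rm GeV})=0.097$. We take the parton luminosities and $K$-factors from Ref.~\cite{Arganda}: $C_{gg}=40187$ and $C_{b\bar b}=278$ at 13 TeV, with $K=2$ and $K=1.24$, respectively. For a 400-GeV state, $\sigma_0$ and the bottom-fusion cross section are
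\begin{equation}
\label{norm}
\sigma_0=9.44\,g_t^2\ {\rm pb}\ ,\qquad\sigma_b=94.8\,g_b^2\ {\rm pb}\ .
\end{equation}

The same reference gives $C_{gg}=4592$ at 8 TeV. At fixed factorization scale this equals the 13-TeV value for a mass of 650 GeV, so that the slope between 400 and 650 GeV is $p=2.23$. This is the range probed by Eq.~(\ref{master}), since $\av U^{-1/2}\simeq500$ GeV, and we use $p=9/4$. The power law is an approximation. In general $2h=s^2w\,[p(p-1)-dp/d\ln s]$, and the luminosities at 750 GeV~\cite{Franceschini} indicate $dp/d\ln s\simeq0.3$, which is a 10\% effect.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_a$ [GeV] & $|A(m_a^2)|^2$ & $n$ & $\Sigma/\sigma_a$ & local estimate\\
\hline
350 & 5.88 & 1.09--1.22 & 0.18--0.21 & $0.91$\\
365 & 5.32 & 1.10--1.23 & 0.20--0.24 & $0.66$\\
380 & 4.83 & 1.12--1.24 & 0.23--0.26 & $0.45$\\
400 & 4.27 & 1.13--1.26 & 0.26--0.30 & $0.21$\\
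500 & 2.48 & 1.18--1.33 & 0.48--0.54 & $-0.51$\\
\hline
\end{tabular}
\caption{Bounds~(\ref{bracket}) for a narrow state with $\xi=0$, $p=9/4$ and the moments~(\ref{muLO}). The last column is the fixed-order area of the Fano profile, $\re A^2/|A|^2$, which is $1+\delta$ in the notation of Ref.~\cite{DE}.}
\label{tab1}
\end{table}

In Table~\ref{tab1} we show the resulting rates. The factor $n$ is almost independent of the mass. The estimate obtained by freezing the amplitudes at the peak misses the off-shell interference, and it can be too large by a factor of four or have the wrong sign. As a check, Ref.~\cite{DE} integrates the fixed-order line shape numerically for $m_a=365$ GeV between 345 and 600 GeV, with $K$-factors for interference and signal in the ratio 0.8, and finds that the signal is about 3 times the net rate. Table~\ref{tab1} gives $1/[1-0.8(1-\Sigma/\sigma_a)]\simeq2.7$ for the full range.

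\subsection{The 400-GeV excesses}

For a narrow state we have $\sigma_X=(1-B_t)\sigma_a$, where $B_t$ is the branching ratio into top quarks. The net gluon-fusion rate is then
\begin{equation}
\label{net}
\Delta\sigma_{t\bar t}=B_t\,\sigma_a-(\sigma_a-\Sigma)\ ,
\end{equation}
of which Ref.~\cite{Arganda} retains the first term. Table~\ref{tab2} shows that at both of its benchmark points the second term cancels the first almost completely. The remainder is smaller by an order of magnitude, and its sign is not determined within our approximations. The sizable net contribution to the ditop channel is the one from bottom fusion, $B_t\sigma_b$, which does not interfere with QCD for massless bottom quarks.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$(g_t,\,g_b,\,g_\tau,\,x)$ & $\sigma_a$ & $B_t$ & $B_t\sigma_a$ & $\Sigma$ & $\Delta\sigma_{t\bar t}$ & $B_t\sigma_b$\\
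\hline
$(0.78,\,0.39,\,0.04,\,0)$ & 24.5 & 0.667 & 16.4 & 6.5--7.3 & $[-1.7,\,-0.9]$ & 9.6\\
$(0.70,\,0.37,\,0.04,\,0.13)$ & 26.3 & 0.641 & 16.8 & 9.2--10.9 & $[-0.2,\,1.5]$ & 8.3\\
\hline
\end{tabular}
\caption{Cross sections in pb at the benchmark points of Ref.~\cite{Arganda}. The intervals are those of Eq.~(\ref{bracket}) and do not include the luminosity uncertainty.}
\label{tab2}
\end{table}

Let us now treat the whole parameter space. Expanding $F$ in powers of $\xi$ and applying Eq.~(\ref{master}) to each term, we obtain $\Sigma=\sigma_0(n_2+2\xi n_1+\xi^2)$. Here $n_2$ is the value of $n$ at $\xi=0$, and $n_1$ is the same average with $u_2=0$. The average of $h$ over the triangle is the second divided difference of $\omega$ at $u_1,u_2,u_3$~\cite{deBoor}, and for $u_2=0$ it reduces to the first divided difference of $\omega/u$. With Jensen's inequality,
\begin{equation}
n_1=(p-1)\int_0^1dt\,\big\langle(1-t+t\,m_a^2u_1)^q\big\rangle\leq(p-1)\left(\frac{1+b\tau}2\right)^q\ .
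\end{equation}
At 400 GeV we have $\beta=0.506$, $A=1.604+1.303\,i$, $n_2\leq1.254$ and $n_1\leq1.154$. It follows that
\begin{equation}
\label{Delta}
W\equiv|A+\xi|^2=4.271+3.209\,\xi+\xi^2\ ,\qquad\frac{\sigma_a-\Sigma}{\sigma_0}\geq\Delta\equiv3.01+0.90\,\xi\ .
\end{equation}

The ditau branching ratio cancels in $\rho=\sigma_b/\sigma_a$, and Eq.~(\ref{norm}) gives $g_b^2/g_t^2=\rho W/k$, with $k=10.04$. Whatever other decay channels are open, $B_t\leq\beta g_t^2/(\beta g_t^2+g_b^2)$. Equation~(\ref{net}) then implies
\begin{equation}
\frac{\Delta\sigma_{t\bar t}}{\sigma_0}\leq\left(\frac1W+\frac\rho{k\beta}\right)^{-1}-\Delta\ ,
\end{equation}
and the right-hand side is positive only if $\rho<k\beta\,(1/\Delta-1/W)$. The last factor is below $1/7$ for all $\xi\geq0$, because
\begin{equation}
W\Delta-7(W-\Delta)=4.03-2.66\,\xi-1.10\,\xi^2+0.90\,\xi^3
\end{equation}
has its minimum on this half-line at $\xi\simeq1.48$, where it is about $0.6$. We conclude that
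\begin{equation}
\label{nogo}
\Delta\sigma_{t\bar t}>0\quad\Longrightarrow\quad\rho<0.73
\end{equation}
for all $g_t$, $g_b$, $g_\tau$ and $x\geq0$ for which the state is narrow. For $x=0$ the condition is $\rho<0.50$, or $|g_b/g_t|<0.46$.

A pseudoscalar that reproduces the ATLAS best fit, $\rho=1.9$, thus lowers the number of top pairs produced in gluon fusion. The benchmarks of Table~\ref{tab2} have $\rho=0.59$ and $0.49$, and each lies close to the boundary for its value of $\xi$. The conclusion at the best fit is stable. For any slope $2\leq p\leq3$ the same steps give $\Delta=2.37+0.31\,\xi$ and a critical value below 1.4. If instead the interference is multiplied by 0.8, to mimic unequal $K$-factors, the critical value is below 1.1. We stress that Eq.~(\ref{nogo}) concerns the integrated rate, and that a peak-dip structure remains when this rate is negative.

\subsection{The threshold excess}

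Between 350 and 400 GeV, the average over the $t_i$ that defines $n$ lies between 1 and 1.52 for every $u_1$ and $u_2$ up to the toponium ground state. By Section~\ref{topo}, the bound states change $n$ by less than $0.013$. The Coulomb enhancement of the continuum shifts the slope $b$ at order $\alpha_s$, but even doubling $b$ would raise the upper bound in Eq.~(\ref{bracket}) by only about 10\%. To this accuracy, the integrated contributions of toponium and of the pseudoscalar are additive. For a state near threshold that decays only into top quarks,
\begin{equation}
\Delta\sigma_{t\bar t}\simeq11\ {\rm pb}\times g_t^2\left(\frac{400\ {\rm GeV}}{m_a}\right)^{5/2}\ .
\end{equation}

We can now examine the benchmark of Ref.~\cite{DE} with $m_a=350$ GeV, $g_t=0.57$ and no other decays. There the pseudoscalar is found to reduce the excess below $m_{t\bar t}=400$ GeV to 0.90 times that of toponium alone. Equation~(\ref{var}) gives $v\simeq0.008$, and Eq.~(\ref{floor}) gives $\Sigma\geq0.99\,\sigma_0$ for any $\mu$.

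To restrict this bound to the window, we use the lowest-order amplitudes above 400 GeV, as Ref.~\cite{DE} does. The phase of $A$ is $2\arctan(L/\pi)$, which grows from $39^\circ$ at 400 GeV to $90^\circ$ at 866 GeV, while the phase of $D$ is a few degrees below $180^\circ$. Hence $\im(A^2D)<0$ in this interval. Above 866 GeV we have $|A|^2<0.62$ and $|D|\simeq g_t^2/(s-m_a^2)$, and the contribution is at most
\begin{equation}
\frac{0.62}\pi\,\sigma_0\int_{6.1}^\infty dy\,\frac{y^{-5/4}}{y-1}\simeq0.02\,\sigma_0\ .
\end{equation}
The pseudoscalar therefore \emph{adds} at least $0.97\,\sigma_0$ to the window, about one sixth of its fixed-order resonant cross section. We attribute the discrepancy to the prescription of Ref.~\cite{DE}, which rescales the absorptive parts of the form factor and of the self-energy by the Coulomb factor, but leaves their real parts unchanged. This preserves unitarity but not the dispersion relations~(\ref{disp}).

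Finally, we consider a cut at $M_c=400$ GeV on a mass measured with a log-normal resolution of 20\%. The weight is multiplied by $\Phi(\zeta)$, where $\zeta=\ln(M_c/\sqrt s)/0.2$, and $\Phi$ and $\phi$ are the normal distribution function and its density. In units of $M_c^4$ times the uncut weight at $M_c^2$,
\begin{equation}
h=e^{\zeta/10}\left[\frac{45}{32}\,\Phi(\zeta)+\left(\frac{35}8-\frac{25}8\,\zeta\right)\phi(\zeta)\right]\ .
\end{equation}
This function is positive everywhere. Indeed, both terms are non-negative for $\zeta\leq1.4$, and beyond that $\frac{25}8\zeta\phi<0.76<\frac{45}{32}\Phi$. Above the $W^+W^-b\bar b$ threshold its maximum is 2.50, at $\zeta\simeq-0.2$. Below that threshold we may continue $h$ as a constant without affecting $\Delta\sigma_{t\bar t}$. Equation~(\ref{supinf}) then gives, for any masses, widths and number of states,
\begin{equation}
\label{window}
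\Delta\sigma_{t\bar t}\leq24\ {\rm pb}\times(1+\xi)^2\,C\,(400\ {\rm GeV})^2\ ,
\end{equation}
and $\Delta\sigma_{t\bar t}>0$ if the only decay is into top quarks. In this simple description of the detector, each picobarn of excess over the QCD prediction requires $(1+\xi)^2C\geq0.26$ TeV$^{-2}$.

\section{UV completions}
\label{UV}

The quantities $C$ and $\xi$ are defined at zero momentum, so they can be read off the Lagrangian of a UV completion without diagonalizing it.

\subsection{Two Higgs doublet models}

In a CP-conserving sector with any number of doublets and singlets we have $\xi=0$ and, at tree level, $C=g^T(M^2)^{-1}g$, where $M^2$ is the mass matrix of the physical CP-odd states. The bound~(\ref{window}) thus applies to all these models at once.

In the alignment limit, a heavy CP-even state contributes to a different partial wave, which does not interfere with the pseudoscalar one in the unpolarized rate~\cite{DSW}. Its lowest-order form factor vanishes at infinity and has absorptive part $\beta^2\im A$. It is therefore represented by the positive measure $(1-z)\,d\mu$, of total weight $2/3$, and the derivation of Section~\ref{pheno} gives
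\begin{equation}
\Sigma=\kappa\left[C_A\av h_A+\frac49\,C_H\av h_H\right]\ ,
\end{equation}
with each average taken over the corresponding normalized measures. For any observable with $h\geq0$, scalars and pseudoscalars cannot cancel each other. A vanishing net ditop rate requires decays into other final states, with a cross section equal to $\Sigma$.

\subsection{A model with $P$ from SO(6)/SO(5)}

The singlet $P$ of this coset~\cite{Gripaios} has no anomalous coupling to gluons, so that $\xi=0$. Its Yukawa couplings are $g_\psi\simeq m_\psi\cot\theta_\psi/f$, where $f$ is the decay constant and $\theta_\psi$ specifies the embedding of the right-handed fermion~\cite{Arganda}. A net gluon-fusion ditop excess at 400 GeV then requires
\begin{equation}
\left|\frac{m_b\cot\theta_b}{m_t\cot\theta_t}\right|<0.46\ ,
\end{equation}
independently of $f$. The benchmark used to match this model in Ref.~\cite{Arganda} has a ratio of $0.5$, and the ATLAS best fit corresponds to $0.9$.

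\subsection{A model with $P$ from a broken U(1)}

When $P$ arises from an additional U(1) factor~\cite{Chala}, the matching of Ref.~\cite{Arganda} gives $\xi=\sqrt2\,c_s/(p_q-p_u)$. Here $c_s$ is the anomaly coefficient of the composite fermions, and $p_q$ and $p_u$ are the top-quark charges. The solution with $g_b=0$, which fits the ditau data only at the $2\sigma$ level, has $B_t\simeq1$. For $\xi\geq0$ it does give a net gluon-fusion excess, $\Delta\sigma_{t\bar t}\simeq n(1+\xi)^2\sigma_0$, unlike the SO(6)/SO(5) benchmark.

The situation changes if the anomalies of the top quark and of the heavy sector cancel, $\xi=-1$. This is also the case of an axion-like particle with only a derivative coupling to the top quark~\cite{Anuar}. Then
\begin{equation}
A(s)-1=s\,\bar u\int\frac{d\tilde\mu(u)}{1-su}\ ,\qquad\bar u=\int u\,d\mu\ ,\qquad d\tilde\mu=\frac{u\,d\mu}{\bar u}\ ,
\end{equation}
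and we can apply Eq.~(\ref{master}) with $\mu_\xi$ replaced by $\tilde\mu$ and $w$ by $s^2w$. For $w=w_0s^{-p}$ and $2<p<3$ we obtain
\begin{equation}
\Delta\sigma_{t\bar t}\leq\Sigma=\frac12\,\kappa\,C\,\bar u^2\,w_0\,(p-2)(p-3)\,\av{U^{p-4}}<0\ .
\end{equation}
The average is finite when $u^{-2/3}$ is integrable with respect to $\tilde\mu$ and $\nu$, as follows from $U\geq3\prod_i(t_iu_i)^{1/3}$. This condition holds for the perturbative spectral functions. For such a luminosity, the $s$-channel exchange of an anomaly-free pseudoscalar always lowers the total $t\bar t$ rate.

\section{Conclusions}
\label{conclu}

We have shown that the $s$-channel contribution of any set of pseudoscalars to $gg\to t\bar t$ obeys the sum rule~(\ref{master}). It follows from unitarity and from the dispersion relations of the top loop and of the propagator. Its normalization is set by the axial anomaly and by $\sum_ig_i^2/m_i^2$, while the widths, the mixings and toponium enter only through a probability distribution. Since the gluon luminosity falls almost as $1/s^2$, the total rate at the LHC depends very little on this distribution.

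For the interpretation of the 400-GeV excesses, the resonant cross section times the branching ratio overestimates the net gluon-fusion ditop rate by an order of magnitude at the proposed benchmarks. At the ditau best fit this rate is negative throughout the narrow-width parameter space with $x\geq0$, so that any net ditop excess would have to come from bottom fusion. Near threshold, the integrated contributions of toponium and of a pseudoscalar are additive to good accuracy, and a state that couples to gluons through the top loop and decays only into top quarks cannot be concealed by interference. Equations~(\ref{anomaly}) and (\ref{FESR}) also provide a simple test for any line shape used in a fit to the threshold data.

These results do not replace such a fit, which also uses angular information. It would be interesting to extend the sum rule to the non-resonant Yukawa corrections, and to the QCD corrections that are not common to the signal and the interference.

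\end{document}
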